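# A short proof that highly connected semicomplete multipartite digraphs have $k$-strong orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Bang-Jensen, Zhou and Yan proved that every $(4k+1)$-strong extended semicomplete digraph, and every $5k$-strong semicomplete split digraph, has a spanning $k$-strong oriented subdigraph. We give a one-page, self-contained proof of a statement that contains both: every $k$-strong semicomplete multipartite digraph whose in- and out-degrees are all at least $4k-2$ has a $k$-strong orientation.

## 1. Introduction

Digraphs are finite, without loops or parallel arcs, and $k$ is a positive integer. A *digon* is a pair of opposite arcs $xy,yx$. Two vertices are *adjacent* if at least one arc joins them. We write $\delta^0(D)$ for the minimum of all in- and out-degrees of $D$.

A digraph is *$k$-strong* if it has at least $k+1$ vertices and remains strongly connected whenever at most $k-1$ vertices are deleted. An *orientation* of $D$ is obtained by deleting exactly one arc from every digon. A spanning subdigraph without digons extends to an orientation. So having a $k$-strong orientation is the same as having a spanning $k$-strong oriented subdigraph.

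A digraph is *semicomplete multipartite* if its vertices are partitioned into classes so that two vertices are adjacent exactly when they lie in different classes. Such a digraph is

- *semicomplete* if every class is a single vertex;
- *semicomplete split* if at most one class has more than one vertex;
- *extended semicomplete* if vertices in the same class have the same in-neighbours and the same out-neighbours.

### Known results

Jackson and Thomassen [7] conjectured that every $2k$-strong digraph has a $k$-strong orientation. For general digraphs, no connectivity is known to suffice even when $k=2$. Guo [6] proved that, for $k\ge 2$, connectivity $3k-2$ suffices for locally semicomplete digraphs, and hence for semicomplete digraphs. Garamvölgyi, Jordán, Király and Villányi [5] proved that $320k^2$ suffices for symmetric digraphs; see [1] for improved bounds. Bang-Jensen and Wei [3] gave sharp degree conditions for large dense digraphs.

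Our subject is the following theorem.

**Theorem A** (Zhou, Bang-Jensen, Zhou and Yan [9]).

1. *Every $(4k+1)$-strong extended semicomplete digraph has a $k$-strong orientation.*
2. *Every $5k$-strong semicomplete split digraph has a $k$-strong orientation.*

To our knowledge, the proof in [9] is the only previous proof of part 1. It uses induction on $k$, a partial orientation adapted to the classes, and a case analysis with nine claims. It also relies on Menger's theorem, a theorem of Volkmann and an arc-reversal lemma. Part 2 has a separate inductive proof.

Later, Zhou, Bang-Jensen and Yan [8] treated all split digraphs, that is, digraphs whose vertices can be partitioned into an independent set and a set inducing a semicomplete digraph. They showed that every $k$-strong split digraph with $\delta^0\ge 26k+15$ has a sparse spanning $k$-strong oriented subdigraph.

### What is new

**Theorem 1.** *Every $k$-strong semicomplete multipartite digraph $D$ with $\delta^0(D)\ge 4k-2$ has a $k$-strong orientation.*

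An $r$-strong digraph has $\delta^0\ge r$, so the following is immediate.

**Corollary 2.** *Every $(4k-2)$-strong semicomplete multipartite digraph has a $k$-strong orientation.*

Corollary 2 contains both parts of Theorem A, with a smaller bound and for a larger class of digraphs. Theorem 1 shows further that only the degrees need to be large. The connectivity can stay at the necessary value $k$.

The proof, in Section 2, uses no induction on $k$, no case analysis and no cited result. Section 3 is not needed for Theorem A. It treats the application to semicomplete compositions given in [9], and explains why one clause of that application needs an extra hypothesis.

Three ideas in the proof have precedents. One-way pairs and their uncrossing come from Frank and Jordán [4]. The relation between adding arcs and reversing their opposites in a semicomplete digraph was studied by Bang-Jensen and Jordán [2]. Orienting the digons in a balanced way is folklore, and versions of it appear in [3] and [9].

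## 2. Proof of Theorem 1

Let $V=V(D)$ and $n=|V|$, so $n\ge k+1$. We identify spanning subdigraphs of $D$ with their arc sets.

A *one-way pair* of a spanning subdigraph is a pair $(U,W)$ of disjoint nonempty vertex sets with no arc from $U$ to $W$. Call it *large* if $|U|+|W|>n-k$, that is, if at most $k-1$ vertices lie outside $U\cup W$. By the definition of $k$-strong, a spanning subdigraph is $k$-strong if and only if it has no large one-way pair.

**Step 1. $D$ has an orientation $T$ with $\delta^0(T)\ge 2k-1$.**

Consider the undirected graph whose edges are the digons of $D$, and join a new vertex to all its vertices of odd degree. All degrees are now even, so the edges split into cycles. Direct each cycle cyclically and discard the new vertex. This selects one arc from each digon, and so defines an orientation $T$ of $D$.

A vertex lying in $g$ digons loses at most $\lceil g/2\rceil$ outgoing arcs. If its out-degree in $D$ is $d$, then $g\le d$, so it keeps at least $\lfloor d/2\rfloor\ge 2k-1$ outgoing arcs. The same holds for incoming arcs.

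**Step 2. Delete arcs greedily.**

Let $G$ be inclusion-minimal among the $k$-strong digraphs with $T\subseteq G\subseteq D$. Starting from $G$, repeatedly delete one arc of a remaining digon, as long as this can be done keeping the digraph $k$-strong. The final digraph $H\subseteq G$ is $k$-strong and has the same adjacent pairs as $D$. We show that $H$ has no digon, which proves the theorem.

Suppose that $xy,yx\in H$, named so that $xy\notin T$. By the minimality of $G$, the digraph $G-xy$ has a large one-way pair $(U,W)$. By the choice of $H$, the digraph $H-yx$ has a large one-way pair $(U',W')$. Since $T\subseteq G-xy$, and since $H\subseteq G$ is $k$-strong, we have:

- **(a)** $T$ has no arc from $U$ to $W$;
- **(b)** $H$ has exactly one arc from $U$ to $W$, namely $xy$;
- **(c)** $H$ has exactly one arc from $U'$ to $W'$, namely $yx$.

In particular, $x\in U\cap W'$ and $y\in W\cap U'$.

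**Step 3. Both $U\cap U'$ and $W\cap W'$ are nonempty.**

Put $R=(U\cup W)\cap(U'\cup W')$. At most $2k-2$ vertices lie outside $R$. So, in $T$, every vertex has an out-neighbour in $R$ and an in-neighbour in $R$.

Choose $u_1,u_2\in R$ with $xu_1,\,u_1u_2\in T$. By (a), both lie in $U$. Neither equals $x$, because $T$ has no loop or digon. Being adjacent, $u_1$ and $u_2$ lie in different classes, so one of them, say $u$, is adjacent to $y$. By (b) we have $uy\notin H$, and hence $yu\in H$. Then (c) gives $u\notin W'$. As $u\in R$, we conclude that $u\in U\cap U'$.

Symmetrically, choose $w_1,w_2\in R$ with $w_1y,\,w_2w_1\in T$. Both lie in $W\setminus\{y\}$, and one of them, say $w$, is adjacent to $x$. By (b) we have $xw\notin H$, and hence $wx\in H$. Then (c) gives $w\notin U'$, so $w\in W\cap W'$.

**Step 4. Uncross.**

Consider the two pairs
$$(U\cap U',\;W\cup W')\qquad\text{and}\qquad(U\cup U',\;W\cap W').$$
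By Step 3, each consists of two disjoint nonempty sets. In either pair, an arc of $H$ from the first set to the second goes from $U$ to $W$ or from $U'$ to $W'$. By (b) and (c), it must be $xy$ or $yx$. But such an arc has an end in $U\cap U'$ or in $W\cap W'$, and neither of these sets contains $x$ or $y$.

So both pairs are one-way pairs of $H$, and neither is large because $H$ is $k$-strong. Therefore
$$
\begin{aligned}
2(n-k)&\ \ge\ |U\cap U'|+|W\cup W'|+|U\cup U'|+|W\cap W'|\\
&\ =\ (|U|+|W|)+(|U'|+|W'|)\ >\ 2(n-k),
\end{aligned}
$$
a contradiction. Hence $H$ is a $k$-strong orientation of $D$. $\blacksquare$

Steps 1 and 2 find the orientation in polynomial time, using $O(n^2)$ connectivity tests.

## 3. Semicomplete compositions

A *semicomplete composition* is obtained from an extended semicomplete digraph with classes $V_1,\dots,V_h$ by adding arbitrary arcs inside the classes. The following is proved in [9] with $4k+1$ in place of $4k-2$.

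**Corollary 3.** *Let $D$ be a $(4k-2)$-strong semicomplete composition with $|V(D)\setminus V_i|\ge 2k$ for every $i$. Then $D$ has a $k$-strong orientation.*

*Proof.* Let $n=|V(D)|$, let $A$ be a largest class, and put $B=V(D)\setminus A$.

*Case 1: $|B|\ge 4k-2$.* Let $D_0$ be obtained by deleting all arcs inside the classes. By Corollary 2, it suffices to show that $D_0$ is $(4k-2)$-strong.

Let $S$ be a set of fewer than $4k-2$ vertices, and let $p,q\notin S$. The digraph $D-S$ is strong and meets at least two classes. So it has a walk from $p$ to $q$ that visits at least two classes. Cut this walk into maximal segments lying in a single class. Keep one vertex from each segment, taking $p$ from the first and $q$ from the last. The result is a walk from $p$ to $q$ in $D_0-S$, as required.

*Case 2: $|B|\le 4k-3$.* For each $b\in B$, the digraph $D[A\cup\{b\}]$ is strong. Hence $b$ has an in-neighbour and an out-neighbour in $A$, and so forms a digon with every vertex of $A$.

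If $n=4k-1$, then $D$ is a complete digraph and Corollary 2 applies. So assume $n\ge 4k$. Then $|A|\ge3$ and $t:=\lfloor |A|/2\rfloor\ge1$. Split $A$ into sets $A_1,A_2$ of size at least $t$, and split $B$ into sets $B_1,B_2$ of size at least $k$. Take all the arcs
$$A_1\to B_1\to A_2\to B_2\to A_1. \tag{1}$$
If $t\ge k$, these arcs already form a spanning $k$-strong oriented subdigraph.

Otherwise put $\ell=k-t\ge 1$. Since $|A|\le 2t+1\le 4t$, the composition $D[B]$ is $(4\ell-2)$-strong. Each of its classes omits at least $n-2|A|\ge 4\ell-2$ vertices of $B$. By Case 1 with $\ell$ in place of $k$, it has an $\ell$-strong orientation. Add this orientation to the arcs (1).

Now delete a set $S$ of at most $k-1$ vertices. Both $B_1\setminus S$ and $B_2\setminus S$ are nonempty. If $A_1\setminus S$ and $A_2\setminus S$ are also nonempty, the remaining arcs of (1) make the remaining digraph strong. If not, then $|S\cap B|\le k-1-t=\ell-1$. In that case $B\setminus S$ induces a strong subdigraph, and every vertex of $A\setminus S$ has an in-neighbour and an out-neighbour in it. So the remaining digraph is again strong. $\blacksquare$

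**Remark.** By the first paragraph of Case 2, the size hypothesis in Corollary 3 holds automatically unless some class is joined by digons to all the other vertices.

In [9], the result for $(4k+1)$-strong compositions is also stated with "$h\ge3$" as an alternative to the size hypothesis. We do not prove that version. Its derivation in [9] assumes that, for $h\ge 3$, deleting the arcs inside the classes preserves the connectivity. This can fail in the exceptional situation just described.

To see this, take any $r$-strong digraph $Q$ and add two new vertices, joined by digons to each other and to all of $Q$. The result is an $(r+2)$-strong semicomplete composition with $h=3$. Once the arcs of $Q$ are deleted, the two new vertices form a separating set.

Moreover, a $(k+2)$-strong orientation of this composition restricts to a $k$-strong orientation of $Q$. So the unrestricted "$h\ge3$" statement would imply that every $(4k+7)$-strong digraph has a $k$-strong orientation, which is open. The same obstacle is noted in [9] for $h=2$. Theorem A is unaffected.
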